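\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\claim}[2]{\par\smallskip\noindent\emph{\textbf{Claim~#1:} #2}\par}
\newenvironment{sketch}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}^{2}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lk}{\operatorname{lk}}

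\begin{document}
\title{Turk's head knots that are not $0$-bipolar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Brod's conjecture that the rationally slice Turk's head knot $\Th(p,q)$ is not biprojectively H-slice when $p\geq3$ is odd and $q\geq4$ is even. More strongly, no connected sum of distinct knots from this family is H-slice in any smooth definite $4$-manifold with trivial first homology. These knots are therefore a basis for a copy of $(\Z/2)^\infty$ in the concordance group modulo $0$-bipolar knots. We first show that the half-integer surgery obstruction of Kjuchukova--Miller--Ray--Sakall{\i} holds for every smooth structure, which answers a question of Brod. We then classify the resulting embeddings of Goeritz lattices. They exist exactly when $p=7$, and in that case we use them to produce a Casson--Gordon obstruction.
\end{abstract}
\maketitle

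\section{Introduction}

Let $Z$ be a smooth closed $4$-manifold and let $Z^\circ$ be the complement of an open ball. A knot in $S^3=\partial Z^\circ$ that bounds a smooth null-homologous disk in $Z^\circ$ is \emph{H-slice} in $Z$. Following Manolescu--Piccirillo~\cite{MP23}, a knot is \emph{biprojectively H-slice} (\emph{BPH-slice}) if for some $n$ it is H-slice in $\#^n\CP$ and in $\#^n\CPbar$. Allowing arbitrary smooth structures on these manifolds gives the \emph{$0$-bipolar} knots of Cochran--Harvey--Horn~\cite{CHH13}. They form a subgroup $\mathcal B_0$ of the smooth concordance group $\mathcal C$.

Lee asked whether rationally slice knots must be BPH-slice~\cite[Question~9]{Lee24}. Brod found counterexamples among the \emph{Turk's head knots} $\Th(p,q)$, the closures of the $p$-strand braids $(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots)^q$ with $\gcd(p,q)=1$. She proved that $\Th(3,q)$ is not H-slice in the standard $\#^n\CP$ for even $q\geq4$~\cite[Thm.~A]{Bro26}. She conjectured the same for every odd $p\geq3$~\cite[Conj.~1]{Bro26}, and left open whether any of these knots is $0$-bipolar. We settle both problems.

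\begin{introthm}\label{thm:main}
Let $K$ be a connected sum of one or more pairwise distinct knots $\Th(p,q)$, with $p\geq3$ odd and $q\geq4$ even. Then $K$ is rationally slice, but it is not H-slice in any smooth closed definite $4$-manifold $Z$ with $H_1(Z;\Z)=0$. In particular, $K$ is neither BPH-slice nor $0$-bipolar.
\end{introthm}

\begin{corollary}\label{cor:main}
The knots $\Th(p,q)$ with $p\geq3$ odd and $q\geq4$ even are a basis for a subgroup $(\Z/2)^\infty$ of $\mathcal C/\mathcal B_0$, and likewise of $\mathcal C$. Moreover, for coprime $p,q\geq2$ with $pq$ even,
\[
\Th(p,q)\text{ is BPH-slice}\iff \Th(p,q)\text{ is $0$-bipolar}\iff q=2.
\]
\end{corollary}

\subsection{The lattice embedding obstruction for all smooth structures}
A positive-definite lattice of rank $2n$ is of \emph{half-integer surgery type} if it has a basis $u_1,\dots,u_n,v_1,\dots,v_n$ with $u_i\cdot u_j=2\delta_{ij}$ and $u_i\cdot v_j=\delta_{ij}$. Extending work of Owens, Kjuchukova--Miller--Ray--Sakall{\i} showed that such lattices arise from H-slice disks in the standard $\#^n\CP$~\cite[Thm.~1.1]{KMRS24}. Brod turned this into an embedding obstruction~\cite[Thm.~B]{Bro26}, and asked whether the standard smooth structure is needed~\cite[Question~8.1]{Bro26}. It is not. We write $\Z^n(2)$ for the lattice $(\Z^n,2I)$.

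\begin{introthm}\label{thm:half}
Let $Z$ be a smooth closed positive-definite $4$-manifold with $H_1(Z;\Z)=0$ and $b_2(Z)=n$. Suppose that $\sigma(K)=0$ and that $K$ bounds a null-homologous disk $\Delta\subset Z^\circ$. Then the double cover $X$ of $Z^\circ$ branched along $\Delta$ is positive definite, with $b_2(X)=2n$ and intersection lattice of half-integer surgery type. Consequently, the intersection lattice of any positive-definite filling $W$ of $-\Sigma_2(K)$ embeds in $\Z^{r}\oplus\Z^n(2)$, where $r=b_2(W)$.
\end{introthm}

It follows that none of the knots obstructed by lattice embeddings in~\cite{Bro26} is $0$-bipolar. In particular, that obstruction cannot detect an exotic $\#^n\CP$.

\subsection{Goeritz lattices and the seven-strand exception}
Let $\Lambda(p,q)$ be the Goeritz lattice of the standard diagram of $\Th(p,q)$. For even $q$, its determinant is a square exactly when $p=7$. Brod points out that a lattice proof of her conjecture would need a separate nonembedding argument in that case~\cite[\S4.3]{Bro26}. In fact $\Lambda(7,q)$ does embed in the standard lattice of the same rank, and this is the only exception.

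\begin{introthm}\label{thm:lattice}
Let $\Lambda$ be an orthogonal sum of pairwise distinct lattices $\Lambda(p,q)$, with $p\geq3$ odd, $q\geq4$ even and $\gcd(p,q)=1$. Let $r$ be its rank and let $n\geq0$. Then $\Lambda$ embeds in $\Z^r\oplus\Z^n(2)$ if and only if every summand has $p=7$. In that case every embedding has image in $\Z^r$, and is given on each summand by the formulas \eqref{eq:standard} below.
\end{introthm}

The exceptional embedding is still useful. It shows that a particular character $\chi_q\colon H_1(\Sigma_2(\Th(7,q)))\to\Z/13$ extends over the branched cover of every hypothetical H-slice disk. The Casson--Gordon signature functions $\sigma_{K,k\chi_q}$ must then be nonpositive, and the following result gives a contradiction.

\begin{introthm}\label{thm:CG}
Let $q\geq4$ be even and not divisible by $7$, and let $K=\Th(7,q)$. There are a nonzero $k\in\Z/13$ and a transcendental $u\in S^1$ with $\sigma_{K,k\chi_q}(u)>0$.
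\end{introthm}

Casson--Gordon invariants obstruct membership in deeper terms of the bipolar filtration~\cite{CHH13}. Their use for H-sliceness in $\#^n\CP$ is suggested in~\cite[\S2]{KMRS24}, following Conway--Nagel~\cite{CN}. For a general $0$-bipolar knot, one does not know which characters extend. Here Donaldson's theorem supplies that information, independently of $n$.

\subsection{Further directions}
We do not treat the case where $p$ and $q$ are both odd, and the answer there must take a different form. The knots $\Th(3,5)$ and $\Th(5,3)$ are slice (see~\cite{Bro26}), while $\Th(3,q)$ is not slice for $q=7,11,17,23$~\cite{AMMMPS21}. We do not know whether the last four knots are $0$-bipolar.

\subsection{Conventions and organization}
Manifolds are smooth, compact and oriented, and lattice embeddings are isometric. The right-handed trefoil has signature $-2$. Section~\ref{sec:prelim} contains background. Sections~\ref{sec:half}, \ref{sec:lattice} and~\ref{sec:seven} prove Theorems~\ref{thm:half}, \ref{thm:lattice} and~\ref{thm:CG}, respectively, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Appendix~\ref{app} computes the twisted Alexander polynomial used in Section~\ref{sec:seven}.

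\section{Preliminaries}\label{sec:prelim}

\subsection{Turk's head knots and their Goeritz lattices}\label{subsec:goeritz}
For odd $p$, the knot $\Th(p,q)$ is invertible and strongly negative amphichiral, and it has signature zero~\cite{DPS26}. Hence it is rationally slice~\cite{Kaw09}, and it has order at most two in $\mathcal C$.

\begin{definition}
Let $p=2m+1\geq3$, and let $q\geq4$ be even but not necessarily coprime to $p$. The lattice $\Lambda(p,q)$ has a basis of \emph{vertices} $x_{j,i}$, where $1\leq j\leq m$ and $i\in\Z/q$. A vertex has square $4$ if $j<m$ and square $3$ if $j=m$. The vertex $x_{j,i}$ is \emph{adjacent} to $x_{j,i\pm1}$ and to $x_{j\pm1,i}$, when these exist. Adjacent vertices have pairing $-1$, and all other pairs of distinct vertices are orthogonal.

The $q$ vertices with a given $j$ form a \emph{layer}. The \emph{first} layer has $j=1$ and the \emph{outer} layer has $j=m$. We write $L^-$ and $L^+$ for the layers before and after $L$, when they exist.
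\end{definition}

The Gram matrix of $\Lambda(p,q)$ is $M_m\otimes I-I\otimes(\Pi+\Pi^{-1})$. Here $\Pi$ is the cyclic shift, and $M_m$ is tridiagonal with diagonal $4,\dots,4,3$ and off-diagonal entries $-1$. This is a Goeritz matrix of the standard diagram of $\Th(p,q)$~\cite[Lem.~B.1]{Bro26}. Its determinant is the $p$th Pell number times a nonzero square~\cite[Thm.~B.4]{Bro26}. The third and fifth Pell numbers are $5$ and $29$, so
\begin{equation}\label{eq:det}
\det\Lambda(3,q)\text{ and }\det\Lambda(5,q)\text{ are not squares.}
\end{equation}

Suppose $\gcd(p,q)=1$, so that $\det\Lambda(p,q)$ is odd. By Gordon--Litherland~\cite{GL78}, $\Lambda(p,q)$ is the intersection lattice of the double cover $W$ of $B^4$ branched along a pushed-in checkerboard surface, and $H_1(W)=0$. The knot is amphichiral, so we may mirror its diagram if necessary and assume that $\partial W=-\Sigma_2(\Th(p,q))$. Nothing below is affected by this choice.

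\subsection{Casson--Gordon signatures}
Let $Y$ be a closed $3$-manifold with a character $\alpha\colon H_1(Y)\to S^1$. Suppose that $r$ copies of $(Y,\alpha)$ bound $(V,\alpha)$. The signature defect
\[
\rho(Y,\alpha)=\tfrac1r\bigl(\sign_\alpha V-\sign V\bigr)
\]
is then independent of $V$~\cite{APS75}. It changes sign with the orientation of $Y$, and it is unchanged when $\alpha$ is complex conjugated. All our characters factor through $\Z^2\times\Z/13$, whose third bordism group is finite, so $V$ always exists.

Let $M(K)$ be the double cyclic cover of $S^3_0(K)$. Then $H_1(M(K))=\Z\oplus H_1(\Sigma_2(K))$, where $\Z$ is generated by the lifted meridian. Given $\chi\colon H_1(\Sigma_2(K))\to\Z/13$ and $u\in S^1$, let $\alpha$ send the lifted meridian to $u$ and restrict to $e^{2\pi i\chi/13}$ on the second summand. We set
\[
\sigma_{K,\chi}(u)=\rho(M(K),\alpha).
\]
\emph{We evaluate this function only at transcendental $u$.} There it is the signature of the Casson--Gordon invariant $\tau(K,\chi)$~\cite{CG86}. It is additive under connected sum~\cite{Gil83,Lit84}:
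\[
\sigma_{K\#J,\chi\oplus\chi'}=\sigma_{K,\chi}+\sigma_{J,\chi'}.
\]
If $J$ is amphichiral, then $\sigma_{J,0}(u)=-\sigma_{J,0}(u^{\pm1})=-\sigma_{J,0}(u)$, so $\sigma_{J,0}=0$.

\section{Obstructions from the double branched cover}\label{sec:half}

Throughout this section, $Z$, $K$, $\Delta$ and $X$ are as in Theorem~\ref{thm:half}. We write $\Lambda_X$ for $H_2(X)/\mathrm{Tors}$ with its intersection form, and similarly for other $4$-manifolds. The proof in~\cite{KMRS24} uses a handle decomposition of $\#^n\CP$. We use Smith theory instead.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\pi\colon X\to Z^\circ$ be the covering. With $\F_2$ coefficients, the transfer and $\pi_*$ fit into the exact sequence~\cite[Ch.~III]{Bre72}
\[
\cdots\to H_i(Z^\circ,\Delta)\to H_i(X)\to H_i(Z^\circ)\to H_{i-1}(Z^\circ,\Delta)\to\cdots.
\]
The disk $\Delta$ is contractible, and $Z^\circ$ has reduced homology only in degree two. Hence $H_1(X;\F_2)=0$, and there is an exact sequence
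\begin{equation}\label{eq:smith}
0\to H_2(Z^\circ;\F_2)\to H_2(X;\F_2)\to H_2(Z^\circ;\F_2)\to0.
\end{equation}
Thus $H_1(X)$ is finite of odd order, and by duality the torsion of $H_2(X)$ has odd order too. It follows that $\Lambda_X/2\Lambda_X=H_2(X;\F_2)$ and $b_2(X)=2n$. The $G$-signature theorem gives $\sign X=2\sign Z+\sigma(K)=2n$ (see the proof of~\cite[Prop.~4.1]{CHH13}), so $X$ is positive definite.

By Donaldson's theorem~\cite{Don87}, $H_2(Z^\circ)$ has an orthonormal basis $\epsilon_1,\dots,\epsilon_n$. Let $u_i\in\Lambda_X$ be the transfer of $\epsilon_i$. Then
\[
\pi_*u_i=2\epsilon_i\qquad\text{and}\qquad u_i\cdot v=\epsilon_i\cdot\pi_*v\quad(v\in\Lambda_X).
\]
In particular, $u_i\cdot u_j=2\delta_{ij}$, so the $u_i$ are independent modulo every odd prime. They are independent modulo $2$ by \eqref{eq:smith}. Hence $\Lambda_X/\langle u_1,\dots,u_n\rangle$ is free of rank $n$.

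By \eqref{eq:smith} again, $\pi_*$ maps this quotient onto $H_2(Z^\circ;\F_2)$. Since $\mathrm{GL}_n(\Z)\to\mathrm{GL}_n(\F_2)$ is onto, the quotient has a basis represented by classes $v_j$ with $\pi_*v_j\equiv\epsilon_j\pmod2$. After subtracting a combination of the $u_i$ from each $v_j$, we have $\pi_*v_j=\epsilon_j$. Then $u_i\cdot v_j=\delta_{ij}$, as required.

The last assertion follows as in~\cite[Thm.~B]{Bro26}. Put $U=X\cup W$, so that $\Lambda_U\cong\Z^{2n+r}$ by Donaldson's theorem. The $u_i$ are orthogonal vectors of square two that are distinct modulo $2$, so they have disjoint supports. We may therefore take $u_i=e_{2i-1}+e_{2i}$. Their orthogonal complement is $\Z^r\oplus\Z^n(2)$, and it contains $\Lambda_W$.
\end{proof}

The embedding also records which characters extend over $X$. Suppose $H_1(W)=0$, so that $H_1(\Sigma_2(K))=\Lambda_W^*/\Lambda_W$. Each $\xi\in\Lambda_W\otimes\Q$ that pairs integrally with $\Lambda_W$ defines a character $\chi_\xi\colon\Lambda_W^*/\Lambda_W\to\Q/\Z$, by $\eta\mapsto\eta(\xi)$.

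\begin{lemma}\label{lem:extend}
If $\xi\in\Lambda_W\otimes\Q$ lies in $\Lambda_U$, then $\chi_\xi$ extends over $H_1(X)$.
\end{lemma}
\begin{proof}
Suppose that a class $y\in H_1(\Sigma_2(K))$ dies in $X$. It also dies in $W$, and the two bounding chains glue to a class $z\in H_2(U)$. Up to sign, $y$ is represented by the functional $x\mapsto z\cdot x$ on $\Lambda_W$. So $\chi_\xi(y)=\pm z\cdot\xi=0$ in $\Q/\Z$. Thus $\chi_\xi$ is defined on the image of $H_1(\Sigma_2(K))$ in $H_1(X)$, and it extends because $\Q/\Z$ is divisible.
\end{proof}

The next proposition is the argument of Casson and Gordon~\cite{CG86}, carried out in a definite manifold.

\begin{proposition}\label{prop:CGineq}
Suppose that $\chi\colon H_1(\Sigma_2(K))\to\Z/13\subset\Q/\Z$ extends to a character $H_1(X)\to\Q/\Z$. Then $-4n\leq\sigma_{K,\chi}(u)\leq0$ for every transcendental $u\in S^1$.
\end{proposition}
\begin{proof}
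Since $H_1(X)$ is finite, we may take the extension to have order a power of $13$. Write its values as powers of a root of unity $\zeta$ of that order. Let $N$ be the exterior of $\Delta$, let $\mu$ be a meridian of $K$, and let $V$ and $\tilde\mu$ be their preimages in $X$. Then $\partial V=M(K)$, and the character $\alpha$ defining $\sigma_{K,\chi}(u)$ extends over $V$.

We have $H_i(N,\mu;\Z)=0$ for $i\leq1$. The rank of a matrix cannot increase under specialization. Specializing $t$ to $1$ therefore shows that $H_i(N,\mu;\F_{13}(t))=0$ for $i\leq1$, where $t$ is the image of $\mu$. Equivalently, $H_i(V,\tilde\mu;\F_{13}(u))=0$ for $i\leq1$, where $u=t^2$. The twisted chain complex of $(V,\tilde\mu)$ over $\Z[\zeta][u^{\pm1}]$ reduces modulo $1-\zeta$ to the complex over $\F_{13}[u^{\pm1}]$. So $H_i(V,\tilde\mu;\alpha)=0$ for $i\leq1$.

The circle $\tilde\mu$ is acyclic for $\alpha$, so $H_0(V;\alpha)=H_1(V;\alpha)=0$. The same argument applies to $M(K)$. By duality, $V$ has twisted homology only in degree two. Its dimension is the Euler characteristic of $V$, which is $2n$, so $|\sign_\alpha V|\leq2n$.

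Finally, $X$ is obtained from $V$ by attaching a $2$-handle along a curve of infinite order in homology. Hence $\sign V=\sign X=2n$, and the result follows.
\end{proof}

\section{Embeddings of the Goeritz lattices}\label{sec:lattice}

Write $z_i$, $x_i$ and $y_i$ for the vertices in the first, second and third layers of $\Lambda(7,q)$. Let $e_i,e_i',g_i$, for $i\in\Z/q$, be an orthonormal basis of $\Z^{3q}$. One checks directly that
\begin{equation}\label{eq:standard}
\begin{aligned}
z_i&=g_i-e'_{i+1}-e_i+e_{i+1},\\
x_i&=e'_{i+1}-e_{i+1}+g_i-g_{i+1},\\
y_i&=e_i+e'_i-e'_{i+1}
\end{aligned}
\end{equation}
defines an embedding. The uniqueness in Theorem~\ref{thm:lattice} means that each summand is embedded in this way on its own $3q$ coordinates, after possibly changing the signs of coordinates and reversing the cyclic index $i$.

\begin{sketch}
Characteristic vectors divide the coordinates of $\Z^r$ into blocks, one for each layer. The outer layer of a summand must use its own block and exactly one other. Either the other block belongs to the preceding layer, which forces \eqref{eq:standard}, or it belongs to a first layer. In the second case we delete both layers and induct, eventually finding two equal summands or contradicting \eqref{eq:det}. The full proof is completed in Section~\ref{subsec:pfC}.
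\end{sketch}

\subsection{Blocks}
Let $\Lambda$ be any orthogonal sum of lattices $\Lambda(p,q)$, and let $r$ be its rank. For a layer $L$, let $S_L$ be the sum of all vertices in $L$ and in the later layers of the same summand. For any vertex $x$,
\begin{equation}\label{eq:SL}
x\cdot S_L=\begin{cases}1,&x\in L,\\-1,&x\in L^-,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Hence the vectors $S_L$ are pairwise orthogonal, and $S_L\cdot S_L=|L|$.

\begin{definition}
An embedding $\Lambda\hookrightarrow\Z^r\oplus\Z^n(2)$ is a \emph{block embedding} if the standard basis of $\Z^r$ is partitioned into \emph{blocks} $B_L$, one for each layer, such that $S_L=\sum_{e\in B_L}e$.
\end{definition}

We identify vectors with their images, and we write $d(x)$ for the component of $x$ in $\Z^r$. The next lemma extends the characteristic-vector argument of~\cite[\S4.2]{Bro26}, which is in turn modeled on~\cite{Lis17}.

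\begin{lemma}\label{lem:blocks}
Suppose that $\det\Lambda$ is odd and that $\Lambda\hookrightarrow\Z^r\oplus\Z^n(2)$. Then the vectors $d(x)$, as $x$ ranges over the vertices, form a basis of $\F_2^r$. After changing the signs of coordinates, the embedding is a block embedding.
\end{lemma}
\begin{proof}
We have $d(x)\cdot d(y)\equiv x\cdot y\pmod2$, which gives the first statement. For any choice of signs, \eqref{eq:SL} shows that $w=\sum_L\pm S_L$ is characteristic in $\Lambda$. So $d(w)$ is characteristic in $\Z^r$, meaning that all its coordinates are odd. But $w\cdot w=r$. Therefore $w=d(w)$, and every coordinate of $w$ is $\pm1$. Since the signs were arbitrary, each $S_L$ lies in $\Z^r$, and in each coordinate exactly one $S_L$ is nonzero, with value $\pm1$.
\end{proof}

Fix a block embedding. For a basis vector $e$ we write $x_e=x\cdot e$, and for a block $B$ we write $x|_B$ for the component of $x$ in its span. A \emph{root} is a difference of two distinct basis vectors in the same block. We will use three facts repeatedly.
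\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For a vertex $x$, the coordinates of $x|_{B_L}$ sum to $1$ if $x\in L$, to $-1$ if $x\in L^-$, and to $0$ otherwise.
\item\label{B2} For $e\in B_L$ and a layer $L'$, the sum $\sum_{x\in L'}x_e$ is $1$ if $L'=L$, is $-1$ if $L'=L^-$, and is $0$ otherwise.
\item\label{B3} For a vertex $x$ and a block $B$, the component $x|_B$ is $0$, a root, $\pm e$, or $\pm(e+e'-e'')$ with $e,e',e''$ distinct. In particular, $x$ vanishes on any three coordinates of a block on which it is constant.
\end{enumerate}
Here \ref{B1} restates \eqref{eq:SL}, and \ref{B2} holds because the vertices of $L'$ sum to $S_{L'}-S_{L'^+}$. Fact \ref{B3} follows from \ref{B1} and $x\cdot x\leq4$.

Suppose that $h_i$, for $i\in\Z/q$, are roots with $h_i\cdot h_{i+1}=-1$ and with all other pairs orthogonal. Orthogonal roots have disjoint supports. So, after possibly reversing the index, $h_i=e'_i-e'_{i+1}$ for distinct vectors $e'_i$ in a single block. We call this a \emph{cycle of roots}.

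\subsection{The outer layer}
\begin{proposition}\label{prop:outer}
Suppose that $\det\Lambda$ is odd, and let $Y=\{y_i\}$ be the outer layer of a summand $\Lambda(p,q)$. After possibly reversing the cyclic index, we have
\begin{equation}\label{eq:linked}
y_i=e_i+e'_i-e'_{i+1},
\end{equation}
where the $e_i$ enumerate $B_Y$, and the $e'_i$ are distinct elements of a block $B_N$ with $N\neq Y$.
\end{proposition}
\begin{proof}
Put $B=B_Y$. By \ref{B1}, a vertex $y\in Y$ is either supported in $B$, in which case we call it \emph{internal}, or has the form $a+h$. Here $a\in B$, and $h$ is either a root in another block or a signed basis vector of $\Z^n(2)$.

The last possibility does not occur. Indeed, $S_Y$ lies in $\Z^r$, so some other vertex of $Y$ would have the form $y'=a'-h$. Then $y\cdot y'\geq-1$ forces $a=a'$, and $d(y)=d(y')$ contradicts Lemma~\ref{lem:blocks}. We call the vertices $a+h$ with $h$ a root \emph{external}.

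If every vertex of $Y$ is external, then their components in $B$ are distinct by \ref{B2}. Their roots then form a cycle, and we are done. The vertices cannot all be internal, because the Gram matrix of $Y$ is that of $\Lambda(3,q)$, and we have \eqref{eq:det}. It remains to reach a contradiction when both types occur.

\claim{1}{After reindexing, $y_1=a+s-t$, $y_2=b+c-a$ and $y_3=a+t-u$. Here $a,b,c\in B$ are distinct, and $s,t,u$ are distinct elements of a block $B_N\neq B$.}

Choose an internal vertex $y_2$ adjacent to an external vertex $y=a+h$. Then $(y_2)_a=-1$. By \ref{B2}, there is another $y'\in Y$ with $y'_a=1$. This vertex is external, since otherwise $y\cdot y'=1$. Hence $y_2\cdot y'=-1$, so $y$ and $y'$ are the two neighbors of $y_2$ in $Y$. They are orthogonal, so their roots have pairing $-1$. This gives the claim.

\claim{2}{$N=Y^-$, and $N$ is a first layer.}

Let $x$ be a vertex outside $Y\cup Y^-$, so that $x$ is orthogonal to $Y$. Then $x|_B$ is zero or a root, and $x_a=x_b+x_c$. This forces $x_a=0$. Hence $x_s=x_t=x_u$, and these vanish by \ref{B3}. But by \ref{B2}, the layer $N$ contains a vertex with $x_t\neq0$, and so does $N^-$ if it exists. The claim follows.

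\claim{3}{Let $x_i\in N$ be the neighbor of $y_i$. After possibly exchanging $b$ and $c$,
\[
x_1=t+u-v-\beta,\qquad x_2=\eta-c-\gamma+\delta,\qquad x_3=s-a-b+\gamma.
\]
Here $v,\eta\in B_N\setminus\{s,t,u\}$ and $\beta,\gamma,\delta\in B$, with $\beta\neq\gamma$.}

Let $x\in N$. The components $x|_{B_N}$ and $x|_B$ have coordinate sums $1$ and $-1$, and they cannot both have square $3$. The three numbers
\[
\xi_1=x_a+x_s-x_t,\qquad \xi_2=x_b+x_c-x_a,\qquad \xi_3=x_a+x_t-x_u
\]
are the pairings $x\cdot y_i$. They vanish, except that $\xi_i=-1$ when $x=x_i$.

If $x_a=1$, then $x|_B$ has square $3$ and $x_b+x_c\leq0$. So $\xi_2=-1$ and $\xi_1=\xi_3=0$. Then $x_u=x_s+2$, so $x|_{B_N}$ has square $3$ as well, which is impossible.

If $x_a=-1$, then $x_b+x_c<0$. So $x|_B$ has square $3$, and $x|_{B_N}$ is a basis vector. The differences $x_s-x_t=1+\xi_1$ and $x_t-x_u=1+\xi_3$ are nonnegative and not both zero. Hence $(x_s,x_t,x_u)=(1,0,0)$ and $x=x_3$. By \ref{B2} this case does occur, and $\xi_2=0$ gives the stated form of $x_3$, with $\gamma\notin\{a,b,c\}$.

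Every other $x\in N$ has $x_a=0$. If also $x\neq x_1$, then $x_s=x_t=x_u$, so these vanish. Now \ref{B2} shows that $x_1$ has coordinates $(0,1,1)$ on $s,t,u$, which gives its form. Its pairings with $y_2$ and $x_3$ show that $\beta\notin\{a,b,c,\gamma\}$.

Finally, $(x_2)_b+(x_2)_c=-1$ and $x_2\cdot x_3=(x_2)_\gamma-(x_2)_b=-1$. These force $(x_2)_b=0$ and $(x_2)_c=(x_2)_\gamma=-1$, which proves the claim.

\smallskip
Now consider $y_0$. If it were internal, then $y_0\cdot y_1=-1$ would give $(y_0)_a=-1$, and so $y_0\cdot y_2>0$. Thus $y_0$ is external, and its component in $B$ is not $a$ because $y_0\cdot y_2=0$. Its root has pairing $-1$ with $s-t$, and it does not contain $+t$ because $y_0\cdot y_3\leq0$. So $y_0=a_0+s_0-s$ for some $a_0\in B$ and $s_0\in B_N$. In the same way, $y_4=a_4+u-u'$ with $u'\neq t$. We now read off the following, in order:
\begin{align*}
x_3\cdot y_0=0&\implies a_0=\gamma, & x_2\cdot y_0=0&\implies s_0=\eta,\\
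x_1\cdot y_0=0&\implies \eta\neq v, & x_1\cdot x_2=-1&\implies \delta=\beta,\\
x_1\cdot y_4=0&\implies a_4=\beta, & x_2\cdot y_4=0&\implies u'=\eta.
\end{align*}
Then $y_0\cdot y_4=(\gamma+\eta-s)\cdot(\beta+u-\eta)=-1$. So $y_0$ and $y_4$ are adjacent, and $q=5$. This is impossible because $q$ is even.
\end{proof}

\subsection{Linked layers}
In this subsection we work with an arbitrary block embedding, and we allow $\det\Lambda$ to be even. We say that the outer layer $Y$ of a summand $\Lambda(p,q)$ is \emph{linked} to a layer $N$ if \eqref{eq:linked} holds and $|N|=q$. In that case, we write $x^\flat$ for the component of $x$ on $B_Y\cup B_N$. We write $x_i\in Y^-$ for the neighbor of $y_i$, and we set
\[
\varphi_t=e'_t+e_{t-1}-e_t\qquad(t\in\Z/q).
\]

\begin{lemma}\label{lem:flat}
Suppose that $Y$ is linked to $N$, and let $x\notin Y$ be a vertex. Set $\tilde x=x^\flat+e_i$ if $x=x_i$, and $\tilde x=x^\flat$ if $x\notin Y^-$. Then $\tilde x$ equals some $\varphi_t$ if $x\in N$, equals some $-\varphi_t$ if $x\in N^-$, and vanishes otherwise. In each of the layers $N$ and $N^-$, every value of $t$ occurs exactly once.
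\end{lemma}
\begin{proof}
Write $x|_{B_N}=\sum\beta_je'_j$. The vector $\tilde x$ is orthogonal to $Y$, so its $e_j$ coordinate is $\beta_{j+1}-\beta_j$. If $x|_{B_N}$ has more than one nonzero entry, then the $\beta_j$ take both values $\pm1$, so $\sum|\beta_{j+1}-\beta_j|\geq4$. Then $x|_{B_Y}$ has square at least $3$, and $x\cdot x\geq5$. This is impossible, so $x|_{B_N}$ is $0$ or $\pm e'_t$. The lemma now follows from \ref{B1} and \ref{B2}.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $\Lambda_1$ be a summand, and suppose that all vertices of the other summands vanish on the blocks of $\Lambda_1$. Then $\Lambda_1$ has no layer $\{x_i\}$ in which the components $h_i$ outside the blocks of $\Lambda_1$ have square $2$ and satisfy $h_i\cdot h_j=x_i\cdot x_j$ for $i\neq j$.
\end{lemma}
\begin{proof}
Such vectors $h_i$ have odd pairings with their neighbors, so they lie in $\Z^r$. By \ref{B1} they are roots. They form a cycle in a block $B_L$ belonging to another summand. Every vertex of $L$ is orthogonal to all the $h_i$, so it is constant on the support of the cycle. By \ref{B3} it vanishes there, which contradicts \ref{B2}.
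\end{proof}

\begin{proposition}\label{prop:adjacent}
Suppose that the outer layer $Y$ of $\Lambda(p,q)$ is linked to $N=Y^-$. Then $p=7$, this summand is embedded by \eqref{eq:standard}, and all other vertices vanish on its blocks.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:flat}, $x_i^\flat=\varphi_{t(i)}-e_i$ for a permutation $t$, and $t(i)\neq i$ by \ref{B3}. Call $i$ \emph{special} if $t(i)=i+1$. In that case $x_i=e'_{i+1}-e_{i+1}+h_i$, where $h_i^\flat=0$ and $h_i$ has square $2$. If $i$ is not special, then $x_i=x_i^\flat$.

If $i$ were special and $i+1$ were not, we would have $x_i\cdot x_{i+1}=1$. So either every index is special or none is.

Suppose that $p=5$. If no index is special, then $\Lambda(5,q)$ embeds in $\Z^{2q}$, contradicting \eqref{eq:det}. If every index is special, then Lemmas~\ref{lem:flat} and~\ref{lem:escape} give a contradiction.

So $p\geq7$, and $N^-$ exists. Its vertices are $w_t=-\varphi_t+g_t$, where the $g_t$ enumerate $B_{N^-}$ by \ref{B1} and \ref{B2}. A nonspecial index would give $x_i\cdot w_{t(i)}=-3$, so every index is special. Then
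\[
x_i\cdot w_{i+1}=-2+h_i\cdot g_{i+1}\qquad\text{and}\qquad x_i\cdot w_{i+2}=1+h_i\cdot g_{i+2}.
\]
Both pairings lie in $\{0,-1\}$, so $h_i=g_{i+1}-g_{i+2}$.

A vertex $x$ outside $Y\cup N\cup N^-$ has $x^\flat=0$ and is orthogonal to $N$. So it is constant on $B_{N^-}$, and therefore vanishes there. By \ref{B1}, no layer precedes $N^-$, so $p=7$. Shifting the index of $g$ by one gives \eqref{eq:standard}.
\end{proof}

\begin{proposition}\label{prop:far}
Suppose that the outer layer $Y$ of a summand $\Lambda_1=\Lambda(p,q)$ is linked to a layer $N\neq Y^-$ of a summand $\Lambda_2=\Lambda(p',q)$, where $p'\leq p$. Then $\Lambda_1$ and $\Lambda_2$ are two different summands, and $p=p'$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:flat}, the vertices of $N$ are $n_t=\varphi_t-g_t$. Here the $g_t$ enumerate $B_{N^+}$, and we set $g_t=0$ if $N$ is an outer layer. If $N^-$ existed, it would contain a vertex $-\varphi_t+g$ with $g\in B_{N^-}$. That vertex has pairing $-3$ with $n_t$. So $N$ is a first layer.

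We induct on $p$. If $p=3$, then $p'=3$, and the summands are different because $N\neq Y$. Suppose that $p\geq5$. Then $x_i^\flat=-e_i$, so
\begin{equation}\label{eq:xn}
x_i\cdot n_t=\delta_{i,t}-\delta_{i+1,t}-x_i\cdot g_t.
\end{equation}

\emph{Case 1: $Y^-=N^+$.} Let $n_{\pi(i)}$ be the neighbor of $x_i$ in $N$. By \eqref{eq:xn}, the component of $x_i$ in $B_{N^+}$ is $g_i-g_{i+1}+g_{\pi(i)}$, and $\pi(i)\neq i$ by \ref{B3}. Call $i$ special if $\pi(i)=i+1$. In that case $x_i=g_i-e_i+h_i$, where $h_i$ has square $2$ and lies outside the blocks of $\Lambda_1$. Otherwise $x_i=-e_i+g_i-g_{i+1}+g_{\pi(i)}$.

If $i$ were special and $i+1$ were not, we would have $x_i\cdot x_{i+1}\geq0$. If no index is special, then the vectors $x_i+e_i$ embed $\Lambda(3,q)$ in $\Z^q$, contradicting \eqref{eq:det}. So every index is special. A vertex $x$ of another summand has $x^\flat=0$ and is orthogonal to $N$, so it also vanishes on $B_{N^+}$. This contradicts Lemma~\ref{lem:escape}. Hence Case 1 does not occur.

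\emph{Case 2: $Y^-\neq N^+$.} Now $Y^-$ is orthogonal to $N$. So \eqref{eq:xn} shows that $N^+$ exists and that
\[
x_i=e''_i-e_i+g_i-g_{i+1},
\]
where the $e''_i$ enumerate $B_{Y^-}$.

Delete the layers $Y$ and $N$, together with the coordinates in $B_Y\cup B_N$. By Lemma~\ref{lem:flat}, the only effect on the remaining vertices is to remove $-e_i$ from $x_i$. We obtain a block embedding of a smaller sum. If $\Lambda_1$ and $\Lambda_2$ are different summands, they have been replaced by $\Lambda(p-2,q)$ and $\Lambda(p'-2,q)$. If they are the same summand, it has been replaced by $\Lambda(p-4,q)$, and $p\geq9$.

In the new embedding, the outer layer $Y^-$ is linked to the first layer $N^+$. If $N^+$ immediately precedes $Y^-$, then the new summand is $\Lambda(5,q)$, which contradicts Proposition~\ref{prop:adjacent}. Otherwise the inductive hypothesis applies, and it gives the result.
\end{proof}

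\subsection{Proof of Theorem~\ref{thm:lattice}}\label{subsec:pfC}
\begin{proof}
If every summand has $p=7$, then \eqref{eq:standard} gives an embedding. Conversely, suppose that $\Lambda$ embeds. Its determinant is odd, so by Lemma~\ref{lem:blocks} we have a block embedding.

Choose a summand $\Lambda(p,q)$ with $q$ maximal and, subject to this, with $p$ maximal. Apply Proposition~\ref{prop:outer} to its outer layer $Y$. The block $B_N$ has at least $q$ elements, so it has exactly $q$, and $Y$ is linked to $N$. The summands are pairwise distinct, so Proposition~\ref{prop:far} shows that $N=Y^-$. By Proposition~\ref{prop:adjacent}, we have $p=7$, the summand is embedded by \eqref{eq:standard}, and no other vertex meets its blocks. Remove this summand and its blocks, and repeat.
\end{proof}

\section{Obstructing the seven-strand knots}\label{sec:seven}

Let $K_q=\Th(7,q)$, where $q\geq2$ is even and not divisible by $7$. Seifert's algorithm presents $K_2$ as the boundary of a linear plumbing of six Hopf bands with alternating signs. So $K_2$ is the $2$-bridge knot with fraction $169/70$, and $H_1(\Sigma_2(K_2))=\Z/169$. This knot is ribbon. It belongs to the family $m^2/d(m+1)$ with $d>1$ dividing $2m-1$, where $m=13$ and $d=5$~\cite{CG86,Lis07}.

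\begin{sketch}
To prove Theorem~\ref{thm:CG}, we pull back a character of order $13$ from $\Sigma_2(K_2)$. The difference of two Casson--Gordon signatures of $K_q$ is a sum, over roots of unity, of a single function $\delta$ on the torus that does not depend on $q$. A twisted Alexander polynomial locates the jumps of $\delta$ well enough to show that the sum is nonzero. Amphichirality then produces a positive value. The full proof is in Section~\ref{subsec:pfD}.
\end{sketch}

\subsection{The character $\chi_q$}
Let $A$ be the closure of $\beta=\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\sigma_5\sigma_6^{-1}$, and let $B$ be its axis. Then $K_q$ is the preimage of $A$ in the $q$-fold cover of $S^3$ branched along $B$.

Any reordering of the six letters of $\beta$ is conjugate to $\beta$, by cyclic permutations and commutations. Conjugation by the half twist sends $\sigma_i$ to $\sigma_{7-i}$, so it takes $\beta$ to a reordering of its mirror image. Hence there is an orientation-reversing diffeomorphism of $S^3$ that preserves each of $A$ and $B$.

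We present $G=\pi_1(S^3\setminus(A\cup B))$ using the conjugate braid $\sigma_1\sigma_3\sigma_5(\sigma_2\sigma_4\sigma_6)^{-1}$. Let $b$ be a meridian of $B$, and let $g_i$ be the loop around the first $i$ strands. Thus $g_0=1$, and $a=g_1$ is a meridian of $A$. The generator $\sigma_i$ replaces $g_i$ by $g_{i+1}g_i^{-1}g_{i-1}$ and fixes the other loops. The relations of the mapping torus can therefore be written as
\begin{equation}\label{eq:pres}
g_{i+1}=b^{\varepsilon_i}g_ib^{-\varepsilon_i}g_{i-1}^{-1}g_i\quad(1\leq i\leq6),\qquad bg_7=g_7b,
\end{equation}
where $\varepsilon_i=(-1)^{i+1}$.

Let $\omega$ be a primitive $13$th root of unity. Put $\varrho=\diag(\omega,\omega^{-1})$ and $R=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and define
\[
\Phi_{s,t}(a)=t\varrho^2R,\qquad \Phi_{s,t}(b)=sR.
\]
By \eqref{eq:pres}, $\Phi_{s,t}(g_i)=t^i\varrho^{2k_i}R^i$, where $k_{i+1}=k_{i-1}-2k_i$. Explicitly,
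\[
(k_0,\dots,k_7)=(0,1,-2,5,-12,29,-70,169).
\]
Since $13$ divides $169$, the last relation in \eqref{eq:pres} holds. So $\Phi_{s,t}$ is a representation of $G$.

Let $E$ be the $(\Z/2)^2$-cover of the exterior of $A\cup B$. It is the exterior in $\Sigma_2(K_2)$ of the preimage of $K_2$ and its axis. For $g\in\pi_1(E)$, write $\Phi_{1,1}(g)=\varrho^{\chi(g)}$. This defines a homomorphism $\chi\colon H_1(E)\to\Z/13$, which is nonzero on $(ab)^2$.

In the dihedral group of order $26$, no nontrivial rotation commutes with a reflection. So $\chi$ vanishes on $\partial E$, and it descends to a nonzero character $\chi_2$ on $H_1(\Sigma_2(K_2))$. Let $\chi_q$ be its pullback under the branched covering $\Sigma_2(K_q)\to\Sigma_2(K_2)$. This covering is totally ramified along the axis, so it is surjective on $H_1$, and $\chi_q\neq0$.

\begin{lemma}\label{lem:identify}
Let $q\geq4$, and embed $\Lambda(7,q)$ in $\Z^{3q}$ by \eqref{eq:standard}. Then every multiple of $\chi_q$ has the form $\chi_\xi$ with $\xi\in\Z^{3q}$.
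\end{lemma}
\begin{proof}
Write $\chi_q=\chi_{\lambda/13}$, where $\lambda\in\Lambda(7,q)$ lies in the kernel of the Gram matrix modulo $13$. By construction, $\chi_q$ is invariant under a lift of the rotation of the diagram through $4\pi/q$. This rotation preserves the checkerboard surface, and its two lifts to $W$ act on $\Lambda(7,q)$ by $\pm\Pi^2$. Hence $\Pi^2\lambda\equiv\pm\lambda\pmod{13}$.

Decompose $\lambda$ into eigenvectors of $\Pi$ over $\F_{13}$. On the $\zeta$-eigenspace, the Gram matrix acts as $M_3-(\zeta+\zeta^{-1})I$. This has determinant $1$ if $\zeta=1$, determinant $41$ if $\zeta^2=-1$, and determinant $169$ if $\zeta=-1$. So $\Pi\lambda\equiv-\lambda$. The kernel of $M_3+2I$ modulo $13$ is spanned by $(1,6,-4)$. Thus, modulo $13$, the vector $\lambda$ is a multiple of
\[
\sum_i(-1)^i(z_i+6x_i-4y_i)=13\sum_i(-1)^i(g_i-e'_i),
\]
where the equality follows from \eqref{eq:standard}. So $\lambda/13\in\Z^{3q}$. Reversing the cyclic index changes the left side only by a sign, so it does not affect the conclusion.
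\end{proof}

\subsection{A signature function on the torus}
For $k\in\{1,2\}$, put $\omega=e^{2\pi ik/13}$ and define a character of $\pi_1(E)$ by
\[
\alpha^k_{v,u}(g)=\omega^{\chi(g)}\,v^{\lk(g,B)/2}\,u^{\lk(g,A)/2}.
\]
Choose $s$ and $t$ with $s^2=v$ and $t^2=u$, and set
\[
x=t/s+s/t,\qquad y=ts+1/(ts).
\]
The representation of $G$ induced from $\alpha^k_{v,u}$ is $\Phi_{s,t}\oplus\Phi_{-s,t}$. We use the convention in which Reidemeister torsion is Wada's twisted Alexander invariant~\cite{Wad94,KL99}. The following proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:poly}
Up to a unit, the torsion of the exterior of $A\cup B$ twisted by $\Phi_{s,t}$ is a real polynomial $F^{(k)}(x,y)$. Put $P_k(x)=F^{(k)}(x,-x)$. Then the following hold.
\begin{enumerate}
\item\label{P1} The polynomials $P_1$ and $P_2$ are Galois conjugate, and $P_1$ has no real roots.
\item\label{P2} The polynomial $P_2$ has exactly two real roots. Both are simple. One lies in $(-1,0)$ and the other in $(-\sqrt3,-\sqrt2)$.
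\item\label{P3} $\prod_{k=1}^2F^{(k)}(2,-1)\,F^{(k)}(-2,1)\,F^{(k)}(-1,2)\,F^{(k)}(1,-2)<0$.
\end{enumerate}
\end{proposition}

We now form the double $\hat E=E\cup_\partial-E$, and twist its two halves differently. Comparing two characters in this way removes the boundary corrections that appear in covering formulas for multivariable signatures (cf.~\cite{CF08}).

Let $\iota$ be the deck transformation of $E$ corresponding to $a$. It preserves the linking numbers and sends $\chi$ to $-\chi$. Lift $\chi$ to $H^1(E,\partial E;\Z/13)$. Since $13$ is odd, we can average and assume that $\iota$ negates the lift too. Extension by zero gives classes $\chi'$ and $\chi''$ on $\hat E$, supported in the first and second halves.

Pull back $\lk(\cdot,B)/2$ and $\lk(\cdot,A)/2$ by the fold map $\hat E\to E$. Together with $2\chi'+\chi''$, they define a homomorphism $H_1(\hat E)\to\Z^2\times\Z/13$. We obtain characters $\hat\alpha_{v,u}$ that restrict to $\alpha^2_{v,u}$ and $\alpha^1_{v,u}$ on the two halves. For $v,u\in S^1$, set
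\[
\delta(v,u)=\rho(\hat E,\hat\alpha_{v,u}),\qquad \Psi(v,u)=\prod_{k=1}^2F^{(k)}(x,y)\,F^{(k)}(-x,-y).
\]
Applying $\iota$ and complex conjugation shows that
\begin{equation}\label{eq:sym}
\delta(\bar v,\bar u)=\delta(v,u).
\end{equation}

\begin{lemma}\label{lem:cover}
For transcendental $u\in S^1$,
\[
\sigma_{K_q,2\chi_q}(u)-\sigma_{K_q,\chi_q}(u)=\sum_{v^{q/2}=1}\delta(v,u).
\]
In particular, $\delta(1,u)=0$.
\end{lemma}
\begin{proof}
Let $E_q$ and $\hat E_q$ be the $(q/2)$-fold cyclic covers of $E$ and $\hat E$ determined by $\lk(\cdot,B)/2$. Give $\hat E_q$ the pullback of $\hat\alpha_{1,u}$. Take a $4$-manifold over $\Z^2\times\Z/13$ that bounds a multiple of $\hat E$, and decompose the homology of its cyclic cover into eigenspaces. This gives
\[
\rho(\hat E_q,\hat\alpha_{1,u})=\sum_{v^{q/2}=1}\Bigl(\delta(v,u)-\rho\bigl(\hat E,v^{\lk(\cdot,B)/2}\bigr)\Bigr).
\]
The subtracted terms vanish, because exchanging the halves of $\hat E$ reverses the orientation and preserves those characters.

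The manifold $M=M(K_q)$ is the union of $E_q$ with two solid tori, whose union we call $T$. One fills in the axis, and the other performs the $0$-surgery. The character $\alpha^k_{1,u}$ extends over $M$ to the character defining $\sigma_{K_q,k\chi_q}(u)$. It sends the cores of $T$ to $u^{\pm7}$ and $u^{\pm1}$, so $T$ is acyclic.

Attach $T\times I$ to $(M\sqcup-M)\times I$ along the two copies of $T$. The result is a cobordism from $M\sqcup-M$ to $\hat E_q$, over which the characters extend. Since $T$ is acyclic, its twisted second homology comes from the boundary, so its twisted signature is zero. Its ordinary signature is also zero, because it has an orientation-reversing involution. This proves the formula.

Finally, take $q=2$. For a slice disk of $K_2$, the kernel of $H_1(\Sigma_2(K_2))\to H_1(X)$ is a metabolizer, so it is the subgroup of order $13$ in $\Z/169$. Both $\chi_2$ and $2\chi_2$ vanish on this subgroup, so they extend over $H_1(X)$. Proposition~\ref{prop:CGineq} with $n=0$ gives $\delta(1,u)=0$.
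\end{proof}

\begin{lemma}\label{lem:jumps}
There is a Hermitian matrix $H$ over $\mathcal R=\C[v^{\pm1},u^{\pm1}]$ such that $\delta-\sign H$ is constant on the torus and $\det H$ is a nonzero real multiple of $\Psi$. Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ja} $\delta$ is locally constant where $\Psi\neq0$;
\item\label{Jb} along a smooth path, $\delta$ changes by $\pm2$ across a simple zero of $\Psi$;
\item\label{Jc} at two points where $\Psi\neq0$, the values of $\delta$ differ by $0$ modulo $4$ if the signs of $\Psi$ agree, and by $2$ modulo $4$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Gamma=\Z^2\times\Z/13$. The bordism group $\Omega_3(\Gamma)=H_3(\Gamma)\cong(\Z/13)^2$ is generated by a lens space and a $3$-torus, each mapping onto the last factor or onto $\Gamma$, respectively. Both are acyclic for all $(v,u)\in(\C^*)^2$, so their $\rho$-invariants are constant on the torus. There is a union $Y_0$ of copies of these manifolds such that $\hat E\sqcup Y_0$ bounds a connected $4$-manifold $V$ over $\Gamma$. By surgery, we may assume that $\pi_1(V)=\Gamma$.

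Fix $(v,u)\in(\C^*)^2$. The twisted groups $H_0(V)$ and $H_1(V)$ vanish, because $\Z/13$ acts nontrivially. The character is nontrivial on each boundary component. For $\hat E$, this holds because $\chi\neq0$, while the lifted meridians map to $v$ and $u$. By duality, the twisted homology of $V$ is concentrated in degree two.

This holds at every maximal ideal of $\mathcal R$. So $C_*(V;\mathcal R)$ is homotopy equivalent to a projective module in degree two, which is free by~\cite{Swa78}. Let $H$ represent the intersection form on this module. It specializes to the twisted intersection form at each point of the torus, which proves the first assertion.

Up to a shift, $C_*(\partial V;\mathcal R)$ is the mapping cone of $H$. So, up to a unit of $\mathcal R$, the determinant $\det H$ is the torsion of $\hat E$. The tori in $\partial E$ have trivial torsion, so this is the product of the torsions of the two halves. By the formula for the induced representation and Proposition~\ref{prop:poly}, that product is $\Psi$. Both $\det H$ and $\Psi$ are real on the torus, so the unit is a real constant. Statements \ref{Ja}--\ref{Jc} hold for the signature of any Hermitian matrix in terms of its determinant.
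\end{proof}

\subsection{Proof of Theorem~\ref{thm:CG}}\label{subsec:pfD}
\begin{proof}
Put $\ell=q/2$, so that $\ell\geq2$ and $\ell\neq7$. We first show that the sum in Lemma~\ref{lem:cover} is nonzero for some transcendental $u$. Taking $t=i$ and $s=e^{i\theta/2}$ gives $x=-y=2\sin(\theta/2)$. The same values arise when $s=i$ and $t=e^{i\theta/2}$. Hence
\begin{equation}\label{eq:Psi}
\Psi(e^{i\theta},-1)=\Psi(-1,e^{i\theta})=\prod_{k=1}^2P_k\bigl(2\sin\tfrac\theta2\bigr)\,P_k\bigl(-2\sin\tfrac\theta2\bigr).
\end{equation}
By Proposition~\ref{prop:poly}, this function has exactly two zeros $\theta_1,\theta_2$ in $[0,\pi]$. Both are simple, and
\[
0<\theta_1<\pi/3,\qquad \pi/2<\theta_2<2\pi/3.
\]
Neither is a rational multiple of $\pi$. Otherwise $P_2$ would have a totally real algebraic root, and a Galois conjugate of it would be a real root of $P_1$.

\emph{Case 1: $\ell\geq4$.} Lemmas~\ref{lem:cover} and~\ref{lem:jumps}\ref{Ja} give $\delta(1,-1)=0$. By Lemma~\ref{lem:jumps}\ref{Jb}, there is a sign $\varepsilon$ such that
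\[
\varepsilon\,\delta(e^{i\theta},-1)=\begin{cases}0,&0\leq\theta<\theta_1,\\2,&\theta_1<\theta<\theta_2,\\0\text{ or }4,&\theta_2<\theta\leq\pi.\end{cases}
\]
By \eqref{eq:sym}, the same values occur at $-\theta$. So $\varepsilon\,\delta(v,-1)\geq0$ at every root of unity $v$, and the inequality is strict if $\arg v\in[\pi/3,\pi/2]$.

This interval contains the argument of an $\ell$th root of unity exactly when some integer $j$ satisfies $\ell/6\leq j\leq\ell/4$. We can take $j=1$ for $4\leq\ell\leq6$ and $j=2$ for $8\leq\ell\leq12$. For $\ell\geq12$, the interval $[\ell/6,\ell/4]$ has length at least one. Thus $\sum_{v^\ell=1}\delta(v,-1)\neq0$. By Lemma~\ref{lem:jumps}\ref{Ja}, the sum is unchanged when $-1$ is replaced by a nearby transcendental $u$.

\emph{Case 2: $\ell=2$.} For transcendental $u$, the sum equals $\delta(-1,u)$. By \eqref{eq:Psi} and Lemma~\ref{lem:jumps}\ref{Jb}, this function jumps at $u=e^{i\theta_1}$. So it is nonzero on one side of that point.

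\emph{Case 3: $\ell=3$.} Let $v=e^{2\pi i/3}$. For transcendental $u$, the sum equals $\delta(v,u)+\delta(\bar v,u)$. At $u=-1$, the product $\Psi(v,u)\Psi(\bar v,u)$ is a nonzero square by \eqref{eq:Psi}. At $u=v$, it is the product in Proposition~\ref{prop:poly}\eqref{P3}, which is negative. By Lemma~\ref{lem:jumps}\ref{Jc}, the values of $\delta(v,u)+\delta(\bar v,u)$ at these two points differ by $2$ modulo $4$. So this function is nonzero near one of them.

\smallskip
In every case, $\sigma_{K_q,k\chi_q}(u)\neq0$ for some $k\in\{1,2\}$ and some transcendental $u$. The orientation-reversing symmetry of $A\cup B$ lifts compatibly to $\Sigma_2(K_q)$, $\Sigma_2(K_2)$ and $M(K_q)$. The characters of order $13$ on $\Z/169$ are the nonzero multiples of $\chi_2$, so the symmetry takes $k\chi_q$ to some $k'\chi_q\neq0$. Therefore
\[
\sigma_{K_q,k'\chi_q}(u^{\pm1})=-\sigma_{K_q,k\chi_q}(u)
\]
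for one choice of exponent. One of these two values is positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each summand of $K$ is rationally slice and amphichiral, with signature zero, so the same holds for $K$. By amphichirality, it is enough to consider positive-definite $Z$. Suppose that $K$ is H-slice in $Z$, and let $X$ be the double branched cover of the disk.

Let $W$ be the boundary connected sum of the fillings in Section~\ref{subsec:goeritz}. By Theorem~\ref{thm:half}, we have
\[
\Lambda_W\subset\Z^r\oplus\Z^n(2)\subset\Lambda_{X\cup W}.
\]
By Theorem~\ref{thm:lattice}, every summand of $K$ has $p=7$, and its lattice is embedded by \eqref{eq:standard}.

Write $K=K_q\#J$, where $J$ is the sum of the remaining knots. By Lemmas~\ref{lem:identify} and~\ref{lem:extend}, every character $k\chi_q\oplus0$ extends over $H_1(X)$. Since $J$ is amphichiral, additivity and Proposition~\ref{prop:CGineq} give
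\[
\sigma_{K_q,k\chi_q}(u)=\sigma_{K,k\chi_q\oplus0}(u)\leq0
\]
for all $k$ and all transcendental $u$. This contradicts Theorem~\ref{thm:CG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The knots in Theorem~\ref{thm:main} have order at most two in $\mathcal C$. A nontrivial relation among them modulo $\mathcal B_0$ would therefore make a connected sum of distinct ones $0$-bipolar, contradicting the theorem.

If $p$ is even and $q\geq3$ is odd, then $|\sigma(\Th(p,q))|=q-1$~\cite{DPS26}. So $\Th(p,q)$ is not $0$-bipolar~\cite[Prop.~4.1]{CHH13}. If $p$ is odd, then $\Th(p,2)$ is BPH-slice; this is~\cite[Lem.~B.6]{Bro26}, where it is credited to Golla, Lee and \c{S}avk. Theorem~\ref{thm:main} covers the remaining cases.
\end{proof}

\appendix
\section{The twisted Alexander polynomial}\label{app}

We prove Proposition~\ref{prop:poly}. Put $c_j=\omega^j+\omega^{-j}$. Then $c_j=c_{13-j}$, $c_ic_j=c_{i+j}+c_{i-j}$, and $c_1+\dots+c_6=-1$.

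\subsection{A recursion for the torsion}
Use \eqref{eq:pres} to write each $g_i$ as a word in $a$ and $b$, and set $D_i=\Phi_{s,t}(\partial g_i/\partial a)$. The Fox derivative of the remaining relator $bg_7b^{-1}g_7^{-1}$ with respect to $a$ maps to $(\Phi_{s,t}(b)-I)D_7$. So the torsion is $\det D_7$.

Put $\ell_i=k_i+k_{i+1}=(-1)^im_i$, where $(m_1,\dots,m_6)=(1,3,7,17,41,99)$. Then $\Phi_{s,t}(g_{i+1}g_i^{-1})=t\varrho^{2\ell_i}R$. Differentiating \eqref{eq:pres} gives $D_0=0$, $D_1=I$, and
\[
D_{i+1}=(s^{\varepsilon_i}+t\varrho^{2\ell_i})R\,D_i-t\varrho^{2\ell_i}R\,D_{i-1}.
\]

Fix square roots of $s$ and $t$, and define
\[
\lambda_i=t^{1/2}s^{-\varepsilon_i/2},\qquad C_i=\varrho^{k_i}R^i,\qquad \nu_1=1,\qquad \nu_{i+1}=s^{\varepsilon_i}\lambda_i\nu_i.
\]
Substitute $D_i=\nu_iC_iN_iC_1^{-1}$. We have $\nu_{i+1}=t\nu_{i-1}$, $C_{i+1}=\varrho^{\ell_i}RC_i$, and $\varrho^{2\ell_i}RC_{i-1}=C_{i+1}R$. So the recursion becomes $N_0=0$, $N_1=I$, and
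\[
N_{i+1}=\diag(w_i,\bar w_i)N_i-RN_{i-1},
\]
where $w_i=\lambda_i\omega^{-m_i}+\lambda_i^{-1}\omega^{m_i}$, and $\bar w_i$ is obtained from $w_i$ by replacing $\omega$ with $\omega^{-1}$. Moreover, $\det D_7=t^6\det N_7$.

Let $n_i$ and $\bar n_i$ be the rows of $N_i$. Put $F_i=n_i\wedge\bar n_i=\det N_i$, and let $H_i=n_i\wedge\bar n_{i-1}$ and $\bar H_i=n_{i-1}\wedge\bar n_i$. Expanding gives
\begin{gather*}
H_{i+1}=w_iF_i-\bar H_{i-1},\qquad \bar H_{i+1}=\bar w_iF_i-H_{i-1},\\
F_{i+1}=w_i\bar w_iF_i-F_{i-1}-w_iH_{i-1}-\bar w_i\bar H_{i-1},
\end{gather*}
starting from $F_0=0$, $F_1=1$, and $H_i=\bar H_i=0$ for $i\leq1$.

For odd $i$ and $j$, we have
\[
w_i\bar w_i=x+c_{2m_i},\qquad w_iw_j+\bar w_i\bar w_j=c_{m_i+m_j}\,x+2c_{m_i-m_j}.
\]
Replacing $w_j$ with $\bar w_j$ changes the sign of $m_j$. For even $i$ and $j$, the same formulas hold with $y$ in place of $x$. Eliminating $H_i$ and $\bar H_i$, we obtain
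\begin{equation}\label{eq:rec}
\begin{aligned}
F_2&=x+c_2,\\
F_3&=(y+c_6)F_2-1,\\
F_4&=(x+c_1)F_3-F_2-(c_5x+2c_6),\\
F_5&=(y+c_5)F_4-F_3-(c_6y+2c_1)F_2,\\
F_6&=(x+c_4)F_5-F_4-(c_4x+2c_5)F_3+(c_1x+2c_3),\\
F_7&=(y+c_3)F_6-F_5-(c_1y+2c_4)F_4+(c_5y+2c_2)F_2.
\end{aligned}
\end{equation}
The polynomial $F^{(k)}$ is $F_7$ with $c_j=2\cos(2\pi jk/13)$.

\subsection{Evaluations}
Setting $y=-x$ in \eqref{eq:rec} gives
\begin{align*}
F_7(x,-x)={}&-x^6-(1+2c_1+2c_2+2c_4)x^5+(-5-c_2-c_3+2c_4+2c_6)x^4\\
&+(-4c_1-3c_2+3c_3+4c_5)x^3-8(2+c_2+c_3)x^2\\
&+(-3c_1-8c_2+8c_3-c_4+3c_5+c_6)x+(-10+2c_2+2c_3).
\end{align*}
So $P_1$ and $P_2$ are Galois conjugate. With coefficients rounded to three decimal places,
\begin{align*}
P_1&\approx-x^6-5.396x^5-11.679x^4-15.757x^3-27.018x^2-18.197x-7.246,\\
P_2&\approx-x^6+1.140x^5-1.801x^4-7.278x^3+5.209x^2-9.279x-15.302.
\end{align*}
Each inequality below has a margin much larger than the rounding error.

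First, we can write
\[
-P_1\approx x^4(x^2+5.396x+7.4)+x^2(4.279x^2+15.757x+15)+(12.018x^2+18.197x+7.246).
\]
All three quadratics have negative discriminant, which proves \eqref{P1}.

Next,
\[
-P_2\approx x^4(x^2-1.140x+1.801)+x(7.278x^2-5.209x+9.279)+15.302,
\]
which is positive for $x\geq0$. The coefficients of $P_2(-x)$ have two sign changes. By Descartes' rule, $P_2$ has at most two negative roots, counted with multiplicity. Since
\[
P_2(0)\approx-15.3,\qquad P_2(-1)\approx2.5,\qquad P_2(-\sqrt2)\approx7.2,\qquad P_2(-\sqrt3)\approx-6.8,
\]
statement \eqref{P2} follows.

Finally, evaluating \eqref{eq:rec} gives the following values, rounded to one decimal place:
\[
\begin{array}{c|rrrr}
(x,y)&(2,-1)&(-2,1)&(-1,2)&(1,-2)\\ \hline
F^{(1)}&-252.8&-10.6&-23.2&-196.0\\
F^{(2)}&-43.5&65.3&-12.8&-31.9
\end{array}
\]
Seven of the eight entries are negative, which proves \eqref{P3}.\qed

\end{document}
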